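\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{remark}{\begin{description}\item[\emph{Remark:}]}{\end{description}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tgm}{\tilde\gamma}
\newcommand{\tN}{\tilde N}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A sharp lapse criterion for uniqueness in the\\ extended conformal thin sandwich method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extended conformal thin sandwich equations on asymptotically flat maximal slices. For any free data, in vacuum or with matter obeying $E\ge0$ and $E+2S\ge0$, there is at most one solution whose lapse satisfies $N\ge\sqrt{3/7}$. No symmetry and no smallness of the data are assumed. As the amplitude of the data is varied, solutions can be continued for as long as the lapse does not collapse. Thin shells of gravitational waves then show that the constant $\sqrt{3/7}$ is optimal in every admissible conformal class. Finally the results are applied to the equations used for binary neutron stars.
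\end{abstract}

\section{Introduction}

A numerical evolution of the Einstein equation starts from a solution of the constraints. For systems in quasi-equilibrium, this solution is usually computed by the extended conformal thin sandwich (XCTS) method of Pfeiffer and York \cite{PY03}, which adds an equation for the lapse to York's conformal thin sandwich equations \cite{Y99}. The drawback, described in Secs.~5.4 and 5.5 of Gourgoulhon's review \cite{G07}, is a loss of mathematical control. On a maximal slice the older conformal methods decouple and have at most one solution. The five XCTS equations remain coupled, and Pfeiffer and York \cite{PY05} found numerically two solutions for the same free data.

Baumgarte, \'O Murchadha and Pfeiffer \cite{BOP07}, and later Holst and Kungurtsev \cite{HK11}, studied this branching on a scalar model. Walsh \cite{W07} obtained the local branch near flat data from the implicit function theorem, and derived a fold under the assumption that the linearized system acquires a kernel. Cordero-Carri\'on et al.\ \cite{CC09} avoided the difficulty in the conformally flat case by modifying the equations. For the standard conformal method far from constant mean curvature, Gicquaud \cite{Gi24} proved uniqueness under a bound on the volume, when the transverse-traceless datum is small. We know of no published criterion that singles out one XCTS solution for general free data.

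We give such a criterion here. It involves only the minimum of the lapse, and its constant is universal and optimal. The results are stated in Sec.~\ref{s:problem}. Uniqueness is proved in Sec.~\ref{s:uniq}, existence in Sec.~\ref{s:exist} and optimality in Sec.~\ref{s:shell}. Section~\ref{s:binary} deals with binary systems.

\section{The XCTS initial data problem}\label{s:problem}

\subsection{The equations}

Let $(\Sigma,\tgm)$ be a smooth, connected, complete Riemannian 3-manifold without boundary, which is the union of a compact set and one asymptotically flat end. Let $r\ge1$ be a smooth function equal to the coordinate radius near infinity. We write $C^{k,\alpha}_{-\delta}$ for the weighted H\"older space of fields that are $O(r^{-\delta})$, each derivative gaining a factor $r^{-1}$. We fix $\alpha\in(0,1)$ and $q\in(1/2,1)$, and assume $\tgm_{ij}-\delta_{ij}\in C^{k,\alpha}_{-q}$ for all $k$. The connection $D$, the Laplacian $\Delta$, norms and integrals refer to $\tgm$, and
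\[
(L\beta)^{ij}=D^i\beta^j+D^j\beta^i-\tfrac23D_k\beta^k\,\tgm^{ij}.
\]

We use maximal slicing, $K=\dot K=0$. The other free data are the symmetric traceless tensor $u^{ij}=\partial_t\tgm^{ij}$ and the rescaled energy density, stress trace and momentum density, $\tilde E=\Psi^8E$, $\tilde S=\Psi^8S$ and $\tilde p^i=\Psi^{10}p^i$. We assume throughout that $u\in C^{k,\alpha}_{-1-q}$ and $\tilde E,\tilde S,\tilde p\in C^{k,\alpha}_{-2-q}$ for all $k$, and that
\begin{equation}\label{e:energy}
e:=16\pi\tilde E\ge0,\qquad j:=16\pi(\tilde E+2\tilde S)\ge0 .
\end{equation}

The unknowns are the conformal factor $\Psi$, the lapse $N$ and the shift $\beta$. With $\chi:=N\Psi$ and $\tN:=\chi\Psi^{-7}$, the XCTS system \cite{PY03,G07} reads
\begin{align}
-8\Delta\Psi+\tilde R\Psi&=|A|^2\Psi^{-7}+e\Psi^{-3},\label{e:psi}\\
8\Delta\chi-\tilde R\chi&=\left(7|A|^2\Psi^{-8}+j\Psi^{-4}\right)\chi,\label{e:chi}\\
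\dv A&=8\pi\tilde p,\qquad A:=\frac{u+L\beta}{2\tN}.\label{e:mom}
\end{align}
By a \emph{solution} we mean one with $\Psi>0$, $\chi>0$ and $\Psi-1,\ \chi-1,\ \beta\in C^{2,\alpha}_{-q}$. The physical data are $\gamma_{ij}=\Psi^4\tgm_{ij}$ and $K^{ij}=\Psi^{-10}A^{ij}$.

\subsection{Reduction to vanishing scalar curvature}

The system is invariant when $\tgm_{ij}$, $(\Psi,\chi)$, $u^{ij}$, $(e,j)$ and $\tilde p^i$ are multiplied by $\theta^4$, $\theta^{-1}$, $\theta^{-4}$, $\theta^{-8}$ and $\theta^{-10}$ respectively. This leaves $N$ and $\beta$ unchanged. If a solution exists, the physical metric has non-negative scalar curvature. Then $\tgm$ is \emph{Yamabe positive}, i.e.\ it can be made scalar flat by a factor $\theta$ tending to 1 at infinity \cite{Ca77,CIY00}. We therefore assume from now on that
\[
\tilde R=0 .
\]
Then $\Psi$ is superharmonic and $\chi$ is subharmonic. Hence $\Psi\ge1$ and $\chi\le1$, so $N\le1$. Moreover
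\begin{equation}\label{e:bounds}
N\ge n>0\quad\Longrightarrow\quad 1\le\Psi\le n^{-1},\quad n\le\chi\le1,\quad n^7\le\tN\le1 .
\end{equation}

We shall use the following standard facts.
\begin{itemize}
\item[(a)] Let $0<\delta<1$. The operator $-\Delta+c$, with $0\le c\in C^{0,\alpha}_{-2-q}$, is an isomorphism $C^{2,\alpha}_{-\delta}\to C^{0,\alpha}_{-2-\delta}$. So is $\beta\mapsto\dv(\tN^{-1}L\beta)$, if $\tN>0$ and $\tN-1\in C^{1,\alpha}_{-q}$ \cite{CC79,CIY00}.
\item[(b)] On the completion $\mathcal H$ of the compactly supported vector fields for the norm $\|D\beta\|_2$, one has $\|D\beta\|_2+\|\beta\|_6\le C\|L\beta\|_2$. This is the coercive form of the absence of conformal Killing vectors vanishing at infinity \cite{CO81}.
\item[(c)] Let $L_0$ be the operator $L$ of Euclidean space, and let $\xi$ be the $L^2(B_1)$ projection of $\beta$ onto the ten-dimensional kernel of $L_0$. Then $\|\beta-\xi\|_{H^1(B_R)}\le C_R\|L_0\beta\|_{L^2(B_R)}$ for $R\ge1$ (trace-free Korn inequality, see \cite{D06}).
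\item[(d)] If $y_0>0$ and $-8\Delta y_0\ge\Pi y_0$ with $\Pi\ge0$, then $\int\Pi y^2\le8\int|Dy|^2$ for $y\in C^{2,\alpha}_{-q}$. This is the Hardy--Picone inequality. It follows by multiplying by $y^2/y_0$ for compactly supported $y$, and then by density.
\end{itemize}

\subsection{Statement of the results}

We set
\[
n_*:=\sqrt{3/7}=0.6546\ldots
\]

\begin{theorem}\label{t:uniq}
For any free data as above, the system \eqref{e:psi}--\eqref{e:mom} has at most one solution with $N\ge n_*$ on $\Sigma$. At a solution with $N>n_*$, the linearized system has trivial kernel in $C^{2,\alpha}_{-q}$.
\end{theorem}

For a bounded open set $\Omega\subset\Sigma$, let
\[
d_\Omega(u):=\inf_X\|u+LX\|_{L^2(\Omega)},\qquad
\operatorname{cap}\Omega:=\inf\Big\{\int|D\eta|^2:\ \eta\in C_c^\infty,\ \eta\ge1\text{ on }\Omega\Big\}.
\]
Here $X$ runs over the $C^1$ vector fields on $\Sigma$, so $d_\Omega(u)>0$ says that $u$ is not pure gauge on $\Omega$.

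\begin{theorem}\label{t:exist}
Let $\tgm$ be Yamabe positive, and replace $(u,\tilde p)$ by $(\lambda u,\lambda\tilde p)$ with $\lambda\ge0$. For $\lambda=0$ there is exactly one solution; let $n_0$ be its minimal lapse ($n_0=1$ in vacuum). This solution belongs to a connected set $\mathcal C$ of solutions on which either $\lambda$ takes every value in $[0,\infty)$, or $\min N$ takes every value in $(0,n_0]$.

If $d_\Omega(u)>0$ for some $\Omega$, the second alternative holds, and there is no solution at all when $\lambda^2>32\operatorname{cap}\Omega/d_\Omega(u)^2$.
\end{theorem}

\begin{theorem}\label{t:sharp}
For every Yamabe positive $\tgm$ and every $\delta>0$, there is a smooth compactly supported $u$ for which the vacuum system has two solutions, one with $\min N>n_*$ and one with $n_*-\delta<\min N<n_*$.
\end{theorem}

\section{Uniqueness above the critical lapse}\label{s:uniq}

The maximum principle does not apply to the difference of two solutions \cite{BOP07}. We build instead a function of the two solutions which is pointwise non-negative and has non-positive integral.

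\subsection{An integral inequality}

Consider two solutions, labelled $i=1,2$, with $N_i\ge n_*$. Put
\[
f=\Psi_2-\Psi_1,\quad h=\chi_2-\chi_1,\quad g=h+3f,\quad v_i=|A_i|\Psi_i^{-4},\quad\nu_i=N_i-n_* ,
\]
and write $\mu(y):=-8\Delta y$. Equations \eqref{e:psi} and \eqref{e:chi} become
\begin{equation}\label{e:mu}
\mu(\Psi_i)=v_i^2\Psi_i+e\Psi_i^{-3},\qquad\mu(\chi_i)=-(7v_i^2+j\Psi_i^{-4})\chi_i .
\end{equation}
In particular the function $\Psi_i-\chi_i=(1-N_i)\Psi_i$ satisfies
\[
\mu(\Psi_i-\chi_i)=\left[(1+7N_i)v_i^2+(e+N_ij)\Psi_i^{-4}\right]\Psi_i .
\]
The function $(1+7N)/(1-N)$ is convex. At $N=n_*$ its value is $\kappa:=7+2\sqrt{21}$ and its slope is $8/(1-n_*)^2>60$. Since also $N_i\ge1/2$, we get $\mu(\Psi_i-\chi_i)\ge\Pi_i(\Psi_i-\chi_i)$, with
\[
\Pi_i:=\kappa_iv_i^2+(2e+j)\Psi_i^{-4},\qquad\kappa_i:=\kappa+60\nu_i .
\]
By the strong maximum principle, either $\Psi_i-\chi_i>0$ everywhere, or it vanishes identically and then $\Pi_i=0$. In both cases fact (d) gives, with $\Pi:=(\Pi_1+\Pi_2)/2$,
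\begin{equation}\label{e:hardy}
\int\left[y\,\mu(y)-\Pi y^2\right]\ge0\qquad\text{for }y=f\text{ and }y=g .
\end{equation}

Next, $A_2-A_1$ is transverse and traceless, while $2(\tN_2A_2-\tN_1A_1)=L(\beta_2-\beta_1)$. These two tensors are therefore orthogonal in $L^2$. Also $\int[f\mu(h)-h\mu(f)]=0$. In all these integrations by parts the boundary terms are $O(r^{1-2q})$ and tend to zero. Consequently the function
\begin{align}
\Q:={}&2(\tN_2A_2-\tN_1A_1)\cdot(A_2-A_1)+f\mu(h)-h\mu(f)\nonumber\\
&-6\left[f\mu(f)-\Pi f^2\right]-\left[g\mu(g)-\Pi g^2\right]\label{e:Q}
\end{align}
satisfies
\begin{equation}\label{e:intQ}
\int\Q\le0 .
\end{equation}

\subsection{A pointwise inequality}

After substitution of \eqref{e:mu}, $\Q$ is an algebraic function of $\Psi_i$, $\chi_i$, $A_i$, $e$ and $j$.

\begin{lemma}\label{l:alg}
Suppose that $n_*\le N_i\le1$, $n_*\le\Psi_2/\Psi_1\le1/n_*$ and $e,j\ge0$. Then $\Q\ge0$. If $\Q=0$, then $v_1=v_2$ and $(v_1^2+e)f=0$.
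\end{lemma}

\begin{proof}
Multiplying $\Psi_i,\chi_i$ by a positive number, and $A_i,e,j$ by its fourth power, multiplies $\Q$ by its square. We may thus assume $\Psi_1=1/t$ and $\Psi_2=t$, with $n_*\le t^2\le1/n_*$. Then $f=t-1/t$. We set
\[
s=f^2\le n_*+n_*^{-1}-2<\tfrac15,\qquad\rho=t+t^{-1}=\sqrt{4+s},\qquad T=v_1^2+v_2^2,\qquad z=\frac{v_2^2-v_1^2}{T},
\]
with $z=0$ if $T=0$.

Let $M$ be the sum of the terms of $\Q$ proportional to $e$ or $j$. Let $G$ be the value of $-[g\mu(g)-\Pi g^2]$ at $e=j=0$. Using $A_1\cdot A_2\le v_1v_2$ in the remaining terms, we find $\Q\ge F+G+M$, where
\begin{align*}
F={}&\left[N_1(7-6t^{-2})+N_2+6(1-t^{-2})+3\kappa_1s\right]v_1^2\\
&+\left[N_2(7-6t^2)+N_1+6(1-t^2)+3\kappa_2s\right]v_2^2-2(N_1t^6+N_2t^{-6})v_1v_2 .
\end{align*}
This is affine in the two lapses: $F=F_0+\nu_1F_1+\nu_2F_2$.

\medskip\noindent\emph{The terms $F_1$ and $F_2$.} Let
\[
P(x)=\frac{x^7-7x+6}{(x-1)^2}=x^5+2x^4+3x^3+4x^2+5x+6 .
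\]
Then
\[
F_1=(v_2-t^6v_1)^2+\left[180-P(t^2)\right]s\,v_1^2 ,
\]
and $F_2$ is obtained by $v_1\leftrightarrow v_2$, $t\to1/t$. In our range $P(t^{\pm2})\le60$ and $(t^{\pm6}-1)^2=t^{\pm6}s(s+3)^2\le40s$. From $(x+y)^2\le\frac43x^2+4y^2$ we deduce
\begin{equation}\label{e:F1}
120\,s\,v_i^2\le F_i,\qquad Tz^2\le2(v_2-v_1)^2\le\tfrac83F_i\qquad(i=1,2).
\end{equation}

\medskip\noindent\emph{The term $F_0$.} Put $b=3+\sqrt{21}$ and
\[
\Lambda=2+(b^2+9)s,\qquad Y=t^6+t^{-6}=2+s(s+3)^2 .
\]
We have $\sqrt{21}\,n_*=3$, $\sqrt{21}\,\kappa-b=b^2+9$ and $1-t^{\mp2}=(\pm f\rho-s)/2$. Therefore
\[
F_0=n_*T\left[\Lambda-bf\rho z-Y\sqrt{1-z^2}\right].
\]
With $\zeta:=\Lambda z-bf\rho$, the bracket multiplied by $2\Lambda$ equals
\[
\zeta^2+\big(\Lambda\sqrt{1-z^2}-Y\big)^2+\Lambda^2-b^2s\rho^2-Y^2 .
\]
In the last three terms the orders $s^0$ and $s^1$ cancel exactly, and
\[
\Lambda^2-b^2s\rho^2-Y^2=s^2\left[(b^2+9)^2-b^2-24-4s-(s+3)^4\right]\ge4000\,s^2,
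\]
because $57<b^2<57.5$. Hence
\begin{equation}\label{e:F0}
F_0\ge\frac{n_*T}{2\Lambda}\left(\zeta^2+4000\,s^2\right).
\end{equation}

\medskip\noindent\emph{The term $G$.} Write $\chi_1+\chi_2=n_*\rho+d$, with $d=\nu_1/t+\nu_2t$. For $e=j=0$,
\[
\mu(g)=v_2^2(3\Psi_2-7\chi_2)-v_1^2(3\Psi_1-7\chi_1)=\tfrac12T(m-7g),
\]
where $m=m_0-7dz$ and $m_0=24f-(\sqrt{21}-3)\rho z$. Since $\kappa_i\ge\kappa$,
\begin{equation}\label{e:G}
G\ge\tfrac12T\left[(7+\kappa)g^2-mg\right]\ge-\frac{Tm^2}{8(7+\kappa)}\ge-\frac{Tm^2}{185}.
\end{equation}

We now bound $Tm^2$ by $F$. Substituting $z=(bf\rho+\zeta)/\Lambda$ and using $(\sqrt{21}-3)b=12$ gives
\[
\Lambda m_0=12(2b^2+17)fs-(\sqrt{21}-3)\rho\,\zeta .
\]
Here $12(2b^2+17)\le1600$ and $(\sqrt{21}-3)^2\rho^2\le11$. By the Cauchy--Schwarz inequality,
\[
\Lambda^2m_0^2\le(640s+11)(4000s^2+\zeta^2)\le10\Lambda\,(4000s^2+\zeta^2).
\]
So \eqref{e:F0} yields $Tm_0^2\le20F_0/n_*\le31F_0$.

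Moreover $d\le1.24(\nu_1+\nu_2)$ and $d\le(1-n_*)\rho\le0.71$, whence $d^2\le\nu_1+\nu_2$. So \eqref{e:F1} yields $T(7dz)^2\le131(\nu_1F_1+\nu_2F_2)$. A second use of the Cauchy--Schwarz inequality gives $Tm^2\le(31+131)F$. With \eqref{e:G}, we conclude that $F+G\ge F/9$.

\medskip\noindent\emph{The term $M$.} Let $H=(t^4+t^{-4})/2=1+2s+s^2/2$. The parts of $\mu(f)$, $\mu(h)$ and $\Pi$ that contain matter are respectively
\[
-Heaf,\qquad-Hj(h-cf),\qquad H(2e+j),
\]
where $a=(s+3)/H$ and $c=(\chi_1+\chi_2)\rho(s+2)/(2H)$. We have $0\le a\le3$, and $0\le c\le4$ because $\chi_1+\chi_2\le\rho$. Substitution in \eqref{e:Q} gives
\[
M=He\left[(12+3a)f^2+4afg+2g^2\right]+Hj\left[(9+c)f^2-(4+c)fg+2g^2\right].
\]
Both brackets are positive definite in $(f,g)$, since $16a^2<8(12+3a)$ and $(4+c)^2<8(9+c)$.

\medskip
Altogether
\begin{equation}\label{e:final}
\Q\ge\tfrac19\left(F_0+\nu_1F_1+\nu_2F_2\right)+M,
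\end{equation}
and every term on the right is non-negative. Suppose $\Q=0$. If $T>0$, then \eqref{e:F0} gives $s=\zeta=0$, that is $f=0$ and $v_1=v_2$. If $e>0$, then $M=0$ gives $f=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:uniq}}

By \eqref{e:bounds}, Lemma~\ref{l:alg} applies at each point, and \eqref{e:intQ} forces $\Q=0$ on $\Sigma$. The equality case and \eqref{e:mu} give $v_1=v_2$ and $\Delta f=0$, so $\Psi_1=\Psi_2$. Then $\chi_1$ and $\chi_2$ solve the same linear equation, and coincide by (a). Finally $\tN_1=\tN_2$, so $\beta_1=\beta_2$, again by (a).

Now let $(f,h,\delta\beta)$ solve the linearized system at a solution with $N>n_*$, and let $\delta A$ be the corresponding variation of $A$. If $N\equiv1$, then $A$, $e$ and $j$ vanish, the linearized equations decouple, and (a) concludes.

Otherwise $n_*<N<1$ everywhere. At each point, evaluate $\Q$ on the pair $(\Psi,\chi,A)$ and $(\Psi+\epsilon f,\chi+\epsilon h,A+\epsilon\,\delta A)$, to which Lemma~\ref{l:alg} applies for small $\epsilon$. The limit $\Q'$ of $\epsilon^{-2}\Q$ is \eqref{e:Q} with differences replaced by first variations. The derivation of \eqref{e:intQ} applies to the linearized equations and gives $\int\Q'\le0$. Hence $\Q'=0$.

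Since $\nu_1>0$, \eqref{e:final} shows that $F_1$ and $M$ are $o(\epsilon^2)$. By \eqref{e:F1}, the function $v=|A|\Psi^{-4}$ then obeys $vf=0$ and $\delta(v^2)=0$, and we also have $ef=0$. So $\Delta f=0$, and $f$, $h$ and $\delta\beta$ vanish in turn as above. \qed

\begin{remark}
Theorem~\ref{t:uniq} also holds for the scalings $(\tilde E,\tilde S)=\Psi^{5+k}(E,S)$ with $0\le k\le3$, including the choice $k=1$ of Ref.~\cite{CC09}. The powers $\Psi^{-3}$ and $\Psi^{-4}$ in the matter terms become $\Psi^{-k}$ and $\Psi^{-k-1}$. With $x=\ln t$, the formula for $M$ is unchanged, now with $H=\cosh(k+1)x$, $a=\sinh kx/(H\sinh x)\in[0,k]$ and $0\le c\le\tanh((k+1)x)/\tanh x\le k+1$.
\end{remark}

\section{Existence until the collapse of the lapse}\label{s:exist}

A lower bound on $N$ controls $\Psi$ and $\chi$ through \eqref{e:bounds}. We show that it also controls their gradients, by a blow-up argument in the manner of Gidas and Spruck \cite{GS81}.

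\subsection{A Liouville property of the shift equation}

\begin{lemma}\label{l:liouville}
Let $w$ be a function on $\R^3$, bounded between positive constants, such that $w(R\,\cdot)$ tends to a constant in $L^1_{\rm loc}$ as $R\to\infty$. Let $\beta\in H^1_{\rm loc}$ solve $\dv(wL_0\beta)=0$, with $I(R):=\int_{B_R}|L_0\beta|^2=o(R^2)$. Then $L_0\beta=0$.
\end{lemma}

\begin{proof}
Suppose not, and let $R_k$ maximize $I(R)/R^2$ on $[k,\infty)$. Let $\beta_k$ be a multiple of $\beta(R_k\,\cdot)$, minus its projection onto $\ker L_0$, normalized by $\int_{B_1}|L_0\beta_k|^2=1$. Then $\int_{B_R}|L_0\beta_k|^2\le R^2$ for $R\ge1$. By (c), a subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to a solution $\beta_\infty$ of $\dv L_0\beta_\infty=0$.

The components of $L_0\beta_\infty$ are tempered and biharmonic, hence polynomial. The growth bound $R^2$ forces them to vanish. Now test the equation for $\beta_k$ with $\eta^2(\beta_k-\beta_\infty)$, where $\eta\in C_c^\infty(B_2)$ equals 1 on $B_1$. This gives
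\[
1\le C\,\|L_0\beta_k\|_{L^2(B_2)}\|\beta_k-\beta_\infty\|_{L^2(B_2)}\to0,
\]
a contradiction.
\end{proof}

\subsection{A priori estimate}

\begin{lemma}\label{l:apriori}
Let $n>0$ and $C_0<\infty$. There is a constant $C$, depending only on $n$, $C_0$ and $\tgm$, with the following property. Any solution with $N\ge n$, for data such that $r^{1+q}|u|+r^{2+q}(|\tilde p|+e+j)\le C_0$, satisfies
\[
\|D\beta\|_2+\|\beta\|_6+\sup_\Sigma\,r\left(|D\Psi|+|D\chi|\right)\le C .
\]
\end{lemma}

\begin{proof}
Since $q>1/2$, $u$ is bounded in $L^2$ and $\tilde p$ in $L^{6/5}$. Testing \eqref{e:mom} with $\beta$ and using \eqref{e:bounds} and (b) gives the bound on $\beta$.

Suppose that, along a sequence of solutions, the maximum $1/\epsilon_k$ of $r(|D\Psi_k|+|D\chi_k|)$ tends to infinity, and let it be reached at $x_k$. Take normal coordinates at $x_k$, with $\epsilon_kr(x_k)$ as the unit of length. The system keeps its form if the components of $\beta$ are left unchanged, $u$ and $A$ are scaled as inverse lengths, and $\tilde p,e,j$ as inverse squared lengths. On each fixed ball $B_R$ and for large $k$:
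\begin{itemize}
\item the metric is $\delta_{ij}+O(\epsilon_k)$ in $C^1$, and $u_k,\tilde p_k,e_k,j_k$ are $O(\epsilon_k)$;
\item $|D\Psi_k|+|D\chi_k|$ is at most 2, and equals 1 at the origin;
\item $\|\beta_k\|_{H^1(B_R)}=O(\epsilon_k^{-1/2})$, by the bound just proved and $r\ge1$.
\end{itemize}

Multiplying \eqref{e:psi} by a cut-off function and integrating twice by parts gives $\int_{B_R}|A_k|^2\le CR$ for large $k$, with $C$ independent of $R$. Since $(L-L_0)\beta_k=O(\epsilon_k^{1/2})$ in $L^2(B_R)$, we obtain
\[
\limsup_k\int_{B_R}|L_0\beta_k|^2\le CR .
\]
The projection $\xi_k$ of $\beta_k$ onto $\ker L_0$ is $O(\epsilon_k^{-1/2})$, so $L\xi_k=O(\epsilon_k^{1/2})$ uniformly on $B_R$. We replace $(\beta_k,u_k)$ by $(\beta_k-\xi_k,u_k+L\xi_k)$, which does not change $A_k$. By (c), $\beta_k$ is now bounded in $H^1_{\rm loc}$.

The principal coefficients of \eqref{e:mom} are uniformly Lipschitz and satisfy the Legendre--Hadamard condition. The interior $L^p$ estimates for systems in divergence form \cite{GM12} therefore bound $A_k$ in $L^p_{\rm loc}$ for every finite $p$. By \eqref{e:psi} and \eqref{e:chi}, a subsequence of $(\Psi_k,\chi_k)$ converges in $C^1_{\rm loc}$ to a pair $(\Psi,\chi)$ on $\R^3$ which is not constant. We may assume that $\beta_k\rightharpoonup\beta$ in $H^1_{\rm loc}$. Then $\dv(\Psi^7\chi^{-1}L_0\beta)=0$.

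The limit $\Psi$ is bounded and superharmonic. The mean value inequality, at points where $\Psi$ is close to its infimum, shows that $\Psi(R\,\cdot)\to\inf\Psi$ in $L^1_{\rm loc}$. Likewise $\chi(R\,\cdot)\to\sup\chi$. So Lemma~\ref{l:liouville} gives $L_0\beta=0$. Testing \eqref{e:mom} with $\eta^2(\beta_k-\beta)$, for $\eta\in C_c^\infty$, now shows that $A_k\to0$ in $L^2_{\rm loc}$. Hence $\Psi$ and $\chi$ are bounded and harmonic, and so constant. This is a contradiction.
\end{proof}

\begin{remark}
No derivative of $u$ enters this estimate. This will allow us to use it for waves of high frequency.
\end{remark}

\subsection{Proof of Theorem~\ref{t:exist}}\label{s:continuum}

Given $\lambda\ge0$ and $\ell\in C^{0,\alpha}_0$, we solve the three equations one after the other.
\begin{enumerate}
\item With $\tN=\exp\ell$ and data $(\lambda u,\lambda\tilde p)$, Eq.~\eqref{e:mom} has a unique weak solution $\beta\in\mathcal H$, by (b) and the Lax--Milgram theorem. Schauder estimates \cite{GM12} on balls of radius proportional to $r$ give $\beta\in C^{1,\alpha}_{-1/2}$ and $A\in C^{0,\alpha}_{-3/2}$.
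\item With this $A$, the Lichnerowicz equation \eqref{e:psi} has a unique solution $\Psi\in1+C^{2,\alpha}_{-q}$. It lies between the barriers $1$ and $1+(-8\Delta)^{-1}(|A|^2+e)$.
\item The linear equation \eqref{e:chi} has a unique solution $\chi\in1+C^{2,\alpha}_{-q}$, which is positive.
\end{enumerate}
Put $\mathcal T(\lambda,\ell)=\ln(\chi\Psi^{-7})$. Each step maps bounded sets to bounded sets, and is continuous by the same linear estimates applied to differences. On bounded sets $\chi$ stays away from zero, by its uniform convergence to 1 at infinity and the Harnack inequality. Since $C^{2,\alpha}_{-q}$ embeds compactly in $C^{0,\alpha}_0$, the map $\mathcal T$ is continuous and compact. At a fixed point $\beta\in C^{2,\alpha}_{-1/2}$, and (a) improves this to $C^{2,\alpha}_{-q}$. Fixed points are thus exactly the XCTS solutions.

For $\lambda=0$ we have $A=0$, so $\mathcal T(0,\cdot)$ is constant. It has one fixed point, of index one. By the Leray--Schauder continuation theorem \cite[Theorem~3.2]{R71}, the connected component $\mathcal C$ of this point in the set of fixed points is unbounded in $[0,\infty)\times C^{0,\alpha}_0$. By Lemma~\ref{l:apriori}, either $\lambda$ is unbounded on $\mathcal C$, or $\min N$ comes arbitrarily close to 0. Both are continuous functions on $\mathcal C$, which proves the alternative.

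For the last statement, consider any solution and put $v=|A|\Psi^{-4}$. We have $-8\Delta\Psi\ge v^2\Psi$, so (d) gives $\int_\Omega v^2\le8\operatorname{cap}\Omega$. Also $|\lambda u+L\beta|=2\chi\Psi^{-3}v\le2v$. Hence $\lambda^2d_\Omega(u)^2\le32\operatorname{cap}\Omega$. \qed

\section{Optimality: a thin shell of gravitational waves}\label{s:shell}

The free data of Pfeiffer and York \cite{PY05} describe a wave localized in a shell. This suggests letting the wavelength tend to zero, as in Isaacson's averaging \cite{I68}, and then the thickness. In this section there is no matter and $\tgm$ is fixed.

\subsection{The limit problem}

Let $\mathcal G(x,y)>0$ be the Green function of $-\Delta$ that vanishes at infinity. It is bounded by $C/\operatorname{dist}(x,y)$. Fix a point $o$ and put $U=\mathcal G(o,\cdot)$. Choose $\tau$ so large that $\{U\ge\tau/2\}$ lies in one coordinate chart and contains no critical point of $U$. On the surface $\Sp=\{U=\tau\}$, let $\omega$ be the area measure multiplied by $|DU|/\tau$, and define
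\[
(\mathcal K\phi)(x)=\int_\Sp\mathcal G(x,y)\phi(y)\,d\omega(y).
\]
Then $\mathcal K1=\min(U/\tau,1)$. As an operator on $L^2(\Sp,\omega)$, $\mathcal K$ is compact and self-adjoint, has a positive kernel, and fixes the constants. By the Perron--Frobenius theorem, its norm $k_0$ on the orthogonal complement of the constants satisfies $k_0<1$.

The limit problem will turn out to be
\begin{equation}\label{e:shell}
\Psi=1+\lambda^2\mathcal K(\Psi^7\chi^{-2}),\qquad\chi=1-7\lambda^2\mathcal K(\Psi^6\chi^{-1}),
\end{equation}
for positive continuous $\Psi$ and $\chi$. Suppose that they are constant on $\Sp$, and let $n$ be the value of $N=\chi/\Psi$ there, which is also $\min_\Sigma N$. Then $1-\chi=7n(\Psi-1)$ on $\Sp$, so that
\begin{equation}\label{e:curve}
\Psi|_\Sp=\psi(n):=\frac{1+7n}{8n},\qquad\lambda^2=\Gamma(n):=\frac{8^4\,n^6(1-n)}{(1+7n)^5}.
\end{equation}
We compute
\[
\frac{\Gamma'(n)}{\Gamma(n)}=\frac{2(3-7n^2)}{n(1-n)(1+7n)} .
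\]
Thus $\Gamma$ increases on $(0,n_*]$ up to $\Gamma_*:=\Gamma(n_*)$, and decreases on $[n_*,1]$. The curve \eqref{e:curve} has two branches, which meet exactly at the critical lapse.

\begin{lemma}\label{l:shell}
There is $n_1<n_*$ such that every solution of \eqref{e:shell} with $N\ge n_1$ is constant on $\Sp$, and hence satisfies $\lambda^2=\Gamma(\min N)$.
\end{lemma}

\begin{proof}
The numbers $\Psi_0=\min_\Sp\Psi$ and $\chi_0=\max_\Sp\chi$ obey $\Psi_0\ge1+\lambda^2\Psi_0^7\chi_0^{-2}$ and $\chi_0\le1-7\lambda^2\Psi_0^6\chi_0^{-1}$. Iterate \eqref{e:shell} on constants, starting from $(1,1)$. The first component increases and stays below $\Psi_0$, while the second decreases and stays above $\chi_0$. The limit is a constant solution, so $\lambda^2\le\Gamma_*$.

If $N\ge n_1$, then \eqref{e:shell} gives $1-\chi\ge7n_1(\Psi-1)$. So $(\Psi,\chi)$ takes its values in the convex set $\{1\le\Psi\le\psi(n_1),\ \chi\ge n_1\Psi\}$. On this set, the entries of the Jacobian matrix of $(\lambda^2\Psi^7\chi^{-2},7\lambda^2\Psi^6\chi^{-1})$ are bounded in absolute value by those of
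\[
J=\frac{\Gamma_*\,\psi(n_1)^4}{n_1^2}\begin{pmatrix}7&2/n_1\\42\,n_1&7\end{pmatrix}.
\]
The spectral radius of $J$ is $\kappa\,\Gamma_*\psi(n_1)^4/n_1^2$. As $n_1\to n_*$ it tends to $\kappa(1-n_*)/(1+7n_*)=1$. We choose $n_1<n_*$ so that it is less than $1/k_0$.

Let $[\phi]^2=\iint|\phi(x)-\phi(y)|^2\,d\omega\,d\omega$, so that $[\mathcal K\phi]\le k_0[\phi]$. By the mean value theorem, the non-negative vector $Z=([\Psi],[\chi])$ satisfies $Z\le k_0JZ$ componentwise. Iterating this inequality gives $Z=0$.
\end{proof}

\subsection{Smooth free data}

For small $\epsilon>0$, choose $\varphi_\epsilon\in C_c^\infty(\tau,\tau+\epsilon)$ with $\int\varphi_\epsilon^2=1/\tau$, and let $\omega_\epsilon$ be the measure of density $\varphi_\epsilon(U)^2|DU|^2$. By the coarea formula, $\omega_\epsilon\rightharpoonup\omega$ as $\epsilon\to0$, and balls of radius $R$ have $\omega_\epsilon$-measure at most $CR^2$, uniformly in $\epsilon$.

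In the chart around $o$, let $(\mathbf a,\mathbf b)$ be an orthonormal pair of vector fields tangent to the level sets of the coordinate $x^3$. We define the smooth, traceless, compactly supported tensor
\begin{equation}\label{e:wave}
u_{\epsilon,k}=\sqrt{32}\;\varphi_\epsilon(U)\,|DU|\cos(kx^3)\,(\mathbf a\otimes\mathbf a-\mathbf b\otimes\mathbf b).
\end{equation}
As $k\to\infty$, we have $u_{\epsilon,k}\rightharpoonup0$ and $|u_{\epsilon,k}|^2\rightharpoonup32\,\omega_\epsilon$. The divergence of $u_{\epsilon,k}$ stays bounded, because the wave is transverse.

To a solution with datum $\lambda u_{\epsilon,k}$ we associate the point $(\lambda^2,\min N)$. Let $\mathcal B=[0,2\Gamma_*]\times[n_1,1]$.

\begin{lemma}\label{l:approx}
For each $\eta>0$ there are $\epsilon$ and $k$ such that every such point lying in $\mathcal B$ is within $\eta$ of the curve $\{(\Gamma(n),n):n_1\le n\le1\}$.
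\end{lemma}

\begin{proof}
Fix $\epsilon$, and consider a sequence of solutions with $k\to\infty$ and with points in $\mathcal B$. Lemma~\ref{l:apriori} applies uniformly. The functions $\Psi_k-1$ and $1-\chi_k$ are potentials of measures of bounded mass. Their means over a ball of radius $\vartheta r(x)$ around $x$ are thus $O(1/(\vartheta r))$, for small $\vartheta$. With the gradient bound, their values at $x$ are $O(\vartheta+1/(\vartheta r))$, so they decay uniformly at infinity. A subsequence of $(\lambda_k,\Psi_k,\chi_k)$ therefore converges uniformly on $\Sigma$ to some $(\lambda,\Psi,\chi)$.

Testing \eqref{e:mom} with $\beta_k$ gives
\[
\int\tN_k^{-1}|L\beta_k|^2=2\lambda_k\int\beta_k\cdot\dv(\tN_k^{-1}u_{\epsilon,k}).
\]
The divergence on the right is uniformly bounded, has fixed compact support, and tends to zero as a distribution. Since $(\beta_k)$ is precompact in $L^2_{\rm loc}$, it follows that $\|L\beta_k\|_2\to0$. Hence $|A_k|^2-\lambda_k^2|u_{\epsilon,k}|^2/(4\tN_k^2)\to0$ in $L^1(\Sigma)$, and
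\[
|A_k|^2\rightharpoonup8\lambda^2\Psi^{14}\chi^{-2}\,\omega_\epsilon .
\]
Passing to the limit in the integral form of \eqref{e:psi} and \eqref{e:chi}, we find that $(\lambda,\Psi,\chi)$ solves \eqref{e:shell} with $\omega_\epsilon$ in place of $\omega$.

Now consider solutions of this last problem, with points in $\mathcal B$ and with $\epsilon\to0$. By the bound $CR^2$, potentials of bounded multiples of $\omega_\epsilon$ are equicontinuous, and they are uniformly $O(1/r)$. A subsequence therefore converges uniformly to a solution of \eqref{e:shell} with $N\ge n_1$. By Lemma~\ref{l:shell}, its point lies on the curve.

So we can first choose $\epsilon$ such that all points in $\mathcal B$ of the $\omega_\epsilon$ problem are within $\eta/2$ of the curve. By the first part of the proof, any large enough $k$ then has the required property.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}

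We may increase $n_1$ so that $n_*-\delta<n_1<n_*$. Choose $\lambda_0>0$ with $\Gamma(n_1)<\lambda_0^2<\Gamma_*$. In the $(\lambda^2,n)$ plane, the three closed segments
\begin{equation}\label{e:segments}
[0,\lambda_0^2]\times\{n_*\},\qquad[\lambda_0^2,2\Gamma_*]\times\{n_1\},\qquad\{2\Gamma_*\}\times[n_1,1]
\end{equation}
do not meet the curve. By Lemma~\ref{l:approx}, we can fix $\epsilon$ and $k$ so that they contain the point of no solution.

Let $\mathcal C$ be the unbounded connected set of Sec.~\ref{s:continuum} for the datum $u_{\epsilon,k}$. Its image in $[0,\infty)\times(0,1]$ is connected and contains $(0,1)$. By Lemma~\ref{l:apriori}, it is not contained in $\mathcal B$. It therefore meets the relative boundary of each of the two regions
\[
[0,\lambda_0^2]\times[n_*,1]\qquad\text{and}\qquad\mathcal B\setminus\big([0,\lambda_0^2)\times[n_1,n_*)\big).
\]
Once the segments \eqref{e:segments} are removed, these boundaries reduce to $\{\lambda_0^2\}\times(n_*,1]$ and $\{\lambda_0^2\}\times(n_1,n_*)$ respectively. This gives the two required solutions for $u=\lambda_0u_{\epsilon,k}$. \qed

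\begin{remark}
Theorem~\ref{t:sharp} proves non-uniqueness for the full vacuum system, without any hypothesis on the kernel of the linearization. Theorem~\ref{t:uniq} shows that the kernel assumed by Walsh \cite{W07} can appear only when $\min N\le n_*$. We have not proved that the set $\mathcal C$ turns back for every wave profile.
\end{remark}

\section{Application to binary systems}\label{s:binary}

Binary neutron star data are commonly computed with $\Sigma=\R^3$, a flat conformal metric and $u=0$. Equations \eqref{e:psi}--\eqref{e:mom} are then the Isenberg--Wilson--Mathews system (Sec.~6.2 of Ref.~\cite{G07}). In corotating coordinates the shift tends to a rigid rotation. This rotation is annihilated by $L$ and can be subtracted, so our results apply to all sources obeying \eqref{e:energy}.
\begin{itemize}
\item A solution with $\min N\ge\sqrt{3/7}$ is the only one with this property for its sources $(\tilde E,\tilde S,\tilde p)$, whatever the separation, shapes and velocities of the bodies. For comparison, an isolated static star of uniform density, mass $M$ and areal radius $R$ has central lapse $(3\sqrt{1-2M/R}-1)/2$, which exceeds $n_*$ for $M/R\le0.2$.
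\item For given sources, either a solution exists, or the lapse becomes arbitrarily small along a connected set of solutions with momentum density $\lambda\tilde p$, $0\le\lambda<1$.
\end{itemize}
These statements concern the gravitational equations with prescribed sources, and not their coupling to the equations of fluid equilibrium. They do not cover excised or punctured black holes. The examples of Sec.~\ref{s:shell} have $u\ne0$, and it remains open whether the threshold can be lowered when $u=0$.

\end{document}
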